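\documentclass[leqno]{amsart}

\usepackage[Symbol]{upgreek}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\smallo}{{\scriptstyle\mathcal{O}}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\upo}{\upomega}
\newcommand{\nasymp}{\not\asymp}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\nmul}{nmul}
\DeclareMathOperator{\ndeg}{ndeg}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[The Differential Intermediate Value Property]{A Direct Proof of the Differential Intermediate Value Property}
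\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Aschenbrenner, van den Dries, and van der Hoeven showed that a Liouville closed $H$-field has the intermediate value property for differential polynomials iff it is $\upo$-free and newtonian. Their proof transfers a theorem about grid-based transseries by means of the completeness of the theory of such fields. We give a short proof from valuation-theoretic facts about Newton polynomials, by induction on the order. It uses no transseries, no model theory, and no unravelers.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $K$ be an ordered field with a derivation $f\mapsto f'$ and constant field $C$. The convex hull $\cO$ of $C$ in $K$ is a valuation ring; let $\smallo$ be its maximal ideal. One calls $K$ an {\bf $H$-field} if $\cO=C+\smallo$ and $f'>0$ whenever $f>C$. A real closed $H$-field is {\bf Liouville closed} if each of its elements is both a derivative $g'$ and a logarithmic derivative $h'/h$. The standard example is the field $\T$ of transseries. Finally, $K$ {\bf has DIVP} if each differential polynomial $P$ over $K$ with $P(f)<0<P(g)$, where $f<g$, has a zero in the interval $(f,g)$ of $K$. This paper gives a new proof of the main theorem of~\cite{IVP}, which is Theorem~\ref{main} below:

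\medskip\noindent
{\em A Liouville closed $H$-field has {\rm DIVP} iff it is $\upo$-free and newtonian.}

\medskip\noindent
(The last two notions come from \cite{ADH} and are recalled in Section~\ref{prelim}.) The hard direction is ``if''. In \cite{IVP} it is deduced from two large results. One is van der Hoeven's theorem \cite[Chapter~9]{JvdH} that the field $\T_{\mathrm g}$ of grid-based transseries has DIVP, which rests on an analysis of the cuts in that particular field. The other is the completeness of the theory of $\upo$-free newtonian Liouville closed $H$-fields with small derivation, obtained in the last chapter of~\cite{ADH}. The authors of \cite{IVP} express the hope for a proof that avoids $\T_{\mathrm g}$. We know of none in the literature; the November 2026 version of~\cite{MHF} still goes through $\T_{\mathrm g}$.

We use neither of these results. Instead we show that if a differential polynomial has a definite sign around each point of an interval, then that sign is constant. The point is to prove this simultaneously for the points of $K$ and for the points of $K/I$, where $I$ is the group of logarithmic derivatives of units of $\cO$. A parity argument reduces the problem to the absence of sign changes along the value group. There a single homogeneous part dominates, piecewise. The logarithmic derivative identifies the value group with $K/I$ and lowers the order of a homogeneous differential polynomial, so induction applies.

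Apart from elementary properties of $H$-fields, what we take from \cite{ADH} is listed as (N1)--(N5) in Section~\ref{prelim}. Some of these facts are substantial, but all of them also underlie the completeness theorem, and none involves an ordering. Indeed, they are valid for the field $\T_{\log}$ of logarithmic transseries, where DIVP fails. Completeness \cite[16.6.3]{ADH} is needed only to rephrase the theorem as in the abstract of \cite{IVP}: among Liouville closed $H$-fields with small derivation, those with DIVP are the ones elementarily equivalent to $\T$.

\subsection*{Connection to earlier work}
Newton diagrams, the Riccati transform, and the descent through equations of odd Newton degree are tools from \cite{JvdH} and \cite[Chapters~13,~14]{ADH}. Lemma~\ref{near} is a variant of \cite[Corollary~4.14]{Toward}, and Lemma~\ref{diagram} belongs to \cite[Section~13.5]{ADH}. Lemma~\ref{nest} is a form of \cite[Theorem~14.0.2]{ADH}, whose proof there needs the theory of unravelers; see also~\cite{PC}. We prove it in two paragraphs. Differentiating at an equalizer already occurs in \cite[Section~14.4]{ADH}; our observation is that one such differentiation contradicts minimality outright. This observation and the induction in Proposition~\ref{constant} are the parts we believe to be new. For the easy direction we keep the test polynomial and the sign argument of~\cite{IVP}, but a direct computation, related to \cite[11.8.31]{ADH}, replaces the use of $\uplambda$-freeness and special cuts.

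\section{Preliminaries}\label{prelim}

\noindent
From now on $K$ is a Liouville closed $H$-field. So $C$ is real closed, and the value group $\Gamma$ of the valuation $v$ given by $\cO$ is divisible and nontrivial.

\subsection*{Notation and terminology}
We write $f\preceq g$, $f\prec g$, $f\asymp g$, $f\sim g$ for $vf\ge vg$, $vf>vg$, $vf=vg$, $f-g\prec g$, respectively, and $f^\dagger:=f'/f$ for $f\ne0$. The letters $\fe$, $\fm$, $\fn$, $t$, $u$ denote nonzero field elements. For $P\ne 0$ in $K\{Y\}=K[Y,Y',\dots]$ we let $P_d$ be its homogeneous part of degree $d$, and $\mul P$ the least $d$ with $P_d\neq0$. We put $P_{+a}:=P(a+Y)$ and $P_{\times u}:=P(uY)$. The {\em complexity\/} of $P$ is the triple consisting of its order $r$, its degree in $Y^{(r)}$, and its total degree; these triples are ordered lexicographically.

For $\phi\in K^\times$, rewriting $P$ in terms of the derivation $f\mapsto f'/\phi$ gives its {\em compositional conjugate\/} $P^\phi$. This amounts to the linear substitution
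$$Y\mapsto Y,\qquad Y'\mapsto \phi Y',\qquad Y''\mapsto \phi^2Y''+\phi'Y',\qquad\dots,$$
where $Y$ occurs only in the image of $Y$. Hence $P\mapsto P^\phi$ commutes with $\partial/\partial Y$ and with taking homogeneous parts.

\subsection*{Logarithmic derivatives}
As in any $H$-field, the derivation is continuous, and
\begin{equation}\label{H}
t\prec u\ \Rightarrow\ t^\dagger<u^\dagger,\qquad\qquad f\preceq 1,\ t\nasymp 1\ \Rightarrow\ f'\prec t^\dagger;
\end{equation}
see \cite[Sections~9.1, 10.1, 10.5]{ADH}. Consider the nontrivial additive group
$$I\ :=\ \{t^\dagger:\ t\asymp 1\}.$$
Each element of $K$ is $t^\dagger$ for some $t>0$, so $K\setminus I=\{t^\dagger: t\nasymp 1\}$ by \eqref{H}. Both $M=\{0\}$ and $M=I$ have the following property:
\begin{equation}\label{M}
\text{if $\fm\notin M$, then $h\prec\fm$ for all $h\in M$, and $\fn\prec\fm$ for some $\fn\notin M$.}
\end{equation}
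For $M=I$ the first part follows from \eqref{H}. For the second, write $\fm=g'$; then $g\succ1$ by \eqref{H}, and $\fn:=g^\dagger$ works.

We let $\phi$ range over $K\setminus I$, the set of {\em active\/} elements in the sense of \cite{ADH}. A statement about $\phi$ holds {\em eventually\/} if for some $\phi_0\notin I$ it holds for all $\phi\preceq\phi_0$. Put
$$\Delta_\phi\ :=\ \{vt:\ t^\dagger\prec\phi\},\qquad T_\phi\ :=\ \{t:\ 0\neq vt\in\Delta_\phi\}.$$
By \eqref{H} and \eqref{M}, $\Delta_\phi$ is a nontrivial convex subgroup of $\Gamma$ (called $\Gamma^\flat_\phi$ in \cite{ADH}), and
\begin{equation}\label{T}
\{t^\dagger:\ t\in T_\phi,\ t>0\}\ =\ \{h\in K\setminus I:\ h\prec\phi\}.
\end{equation}
With $\omega(z):=-2z'-z^2$, the field $K$ is {\bf $\upo$-free} if for each $f\in K$ there is $g\succ1$ such that $f-\omega(-g^{\dagger\dagger})\succeq (g^\dagger)^2$; see \cite[11.7.8]{ADH}.

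\subsection*{Newton polynomials}
{\em In the rest of this section $K$ is $\upo$-free and $P,Q\in K\{Y\}$ are nonzero.} We use three facts about Newton polynomials. For the first, see \cite[Sections~13.1--13.3]{ADH}, in particular Proposition~13.3.13 there.
\begin{itemize}
\item[(N1)] There are $j\in\N$ and a nonzero $A\in C[Y]$ such that eventually
$$P^\phi\ =\ b_\phi\cdot\big(A(Y)(Y')^j+R_\phi\big),$$
where $b_\phi\in K^\times$ and all coefficients of $R_\phi$ have valuation $>\Delta_\phi$.
\end{itemize}
The {\em Newton polynomial\/} $N_P:=A(Y)(Y')^j$ is determined by $P$ up to a factor in $C^\times$. Put $\ndeg P:=\deg N_P$ and $\nmul P:=\mul N_P$. Then $K$ is {\bf newtonian} if every $P$ with $\ndeg P=1$ has a zero in $\cO$. It is clear from (N1) that
$$\mul P\le\nmul P\le\ndeg P\le\deg P,\qquad N_{P_{+c}}=A(c+Y)(Y')^j\quad(c\in C).$$
The other two facts are from \cite[Section~11.2]{ADH} and \cite[Theorem~13.0.3]{ADH}, respectively.
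\begin{itemize}
\item[(N2)] If $a\preceq1$, then $\ndeg P_{+a}=\ndeg P$. The numbers $\nmul P_{\times\fm}$ and $\ndeg P_{\times\fm}$ depend only on $P$ and $v\fm$, and $\ndeg P_{\times\fn}\le\nmul P_{\times\fm}$ for $\fn\prec\fm$.
\item[(N3)] If $P$, $Q$ are homogeneous of different degrees, then there is an $\fe$, called an {\em equalizer\/} of $P$ and $Q$, such that $N_{(P+Q)_{\times\fe}}$ is not homogeneous.
\end{itemize}
(Chapter~13 of \cite{ADH} assumes small derivation and a monomial group. The former is arranged by compositional conjugation, and the latter exists as $K$ is real closed.) These facts also hold over any $\upo$-free immediate asymptotic extension of $K$, and passing to such an extension does not change $N_P$.

\begin{lemma}\label{near}
Let $N_P=A(Y)(Y')^j$. There are $b\in K^\times$ and $\phi$ such that
$$P(c+t)\ \sim\ b\,A(c+t)\,(t')^j\qquad\text{for all $c\in C$ and $t\in T_\phi$,}$$
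and such that, if $N_P$ is homogeneous of degree $d$, then $P(t)\sim P_d(t)$ for all $t\in T_\phi$.
\end{lemma}
\begin{proof}
Fix $\phi$ for which the identity in (N1) holds, and let $\delta$ be the derivation $f\mapsto f'/\phi$. Let $t\in T_\phi$ and $z:=t^\dagger/\phi\prec1$. By \eqref{H} we have $z'\prec t^\dagger$, that is, $z^\dagger\prec\phi$. So $\delta t=zt$ has valuation in $\Delta_\phi$. As $v\big(A(c+t)\big)$ is an integer multiple of~$vt$, also $A(c+t)(\delta t)^j$ has valuation in $\Delta_\phi$. On the other hand, $\delta t=zt$ and $\delta\cO\subseteq\cO$ give $\delta^nt\preceq t$ for all $n$, so $R_\phi(c+t)$, evaluated using $\delta$, has valuation $>\Delta_\phi$. This proves the first claim with $b=b_\phi\phi^{-j}$. For the second, apply the same estimate to the homogeneous part of degree $d$ of the identity in (N1).
\end{proof}

\noindent
The next lemma uses only (N1)--(N3), so it holds in the extensions just mentioned.

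\begin{lemma}\label{diagram}
Let $d:=\nmul P_{\times\fm}$. If $d=\mul P$, then $\ndeg P_{\times u}=d$ for all $u\prec\fm$. If $d>\mul P$, then there is $\fe\prec\fm$ such that $N_{P_{\times\fe}}$ is not homogeneous, and
$$\ndeg P_{\times u}=d\ \text{ for }\fe\preceq u\prec\fm,\qquad \ndeg P_{\times u}<d\ \text{ for }u\prec\fe.$$
\end{lemma}
\begin{proof}
The first claim follows from (N2). Let $d>\mul P$. For each $i<d$ with $P_i\ne0$ take an equalizer $\fe_i$ of $P_i$ and $P_d$. Since $\nmul\,(P_i+P_d)_{\times\fm}=d$, we have $\fe_i\prec\fm$ by~(N2). Let $\fe$ be an $\fe_i$ of least valuation. By (N2) again, $\ndeg\,(P_i+P_d)_{\times\fe}=d$ for all these $i$. So, comparing differential polynomials by their largest coefficients, we have eventually $(P_i)^\phi_{\times\fe}\preceq(P_d)^\phi_{\times\fe}$ for all $i<d$, with $\asymp$ for some $i<d$. In view of $\ndeg P_{\times\fe}\le d$ this gives $\nmul P_{\times\fe}<d=\ndeg P_{\times\fe}$. Now use (N2) once more.
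\end{proof}

\subsection*{Nests of balls}
A {\em ball\/} is a set $B=a+\fm\cO$ with $a\in K$. By (N2), the number $\ndeg_BP:=\ndeg P(a+\fm Y)$ depends only on $P$ and $B$, and does not increase when $B$ shrinks. A {\em nest\/} is a nonempty set $\cB$ of balls that is totally ordered by inclusion; we put $\ndeg_{\cB}P:=\min_{B\in\cB}\ndeg_BP$.

Let $\cB$ be a nest with $\bigcap\cB=\emptyset$. Take a strictly decreasing well-indexed sequence $(B_\rho)$ coinitial in $\cB$, and $a_\rho\in B_\rho\setminus B_{\rho+1}$. Then $(a_\rho)$ is a pseudocauchy sequence with no pseudolimit in $K$. The ball $a_\rho+(a_{\rho+1}-a_\rho)\cO$ lies between $B_{\rho+1}$ and $B_\rho$, so $\ndeg_{\cB}$ is the Newton degree in the cut of $(a_\rho)$ from \cite[Section~11.2]{ADH}. Thus we have, for such $\cB$:
\begin{itemize}
\item[(N4)] If $Q$ has minimal complexity subject to $\ndeg_{\cB}Q\ge1$, then $K$ has an immediate asymptotic extension $L=K\langle\ell\rangle$ with $Q(\ell)=0$ and $\ell-a\preceq\fm$ for all $a+\fm\cO\in\cB$ \cite[11.4.8, 11.4.12]{ADH}. This $L$ is $\upo$-free \cite[13.6.1]{ADH}.
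\item[(N5)] If $K$ is newtonian, then there is no $Q$ with $\ndeg_{\cB}Q=1$ \cite[14.1.10]{ADH}.
\end{itemize}

\begin{lemma}\label{nest}
Suppose $K$ is newtonian, and $\cB$ is a nest with $\ndeg_{\cB}P\ge1$. Then $\bigcap\cB\ne\emptyset$.
\end{lemma}
\begin{proof}
Suppose not. Take $Q$, $\ell$, $L$ as in (N4), let $r$ be the order of $Q$, and put $G:=Q_{+\ell}\in L\{Y\}$. Then $d:=\ndeg_{\cB}Q\ge2$ by (N5), and $\ndeg_BQ=\ndeg G_{\times\fm}$ for $B=a+\fm\cO\in\cB$. Since $S:=\partial Q/\partial Y^{(r)}\neq 0$ has lower complexity than $Q$, we have $\ndeg S(\ell+\fm Y)=0$ for some such $\fm$. Hence $S(\ell)\ne0$, so $\mul G=1<d$. As $\cB$ has no smallest member, (N2) gives $\nmul G_{\times\fm}=d$ for all small enough $a+\fm\cO\in\cB$. So Lemma~\ref{diagram}, applied over $L$, yields $\fe$ such that
$$N_{G_{\times\fe}}\ =\ A(Y)(Y')^j,\qquad \deg A\ge1,\qquad j+\deg A=d,$$
and $\fe\preceq\fm$ for all $a+\fm\cO\in\cB$. Since $L$ has value group $\Gamma$, we can take $\fe\in K$.

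Now put
$$Q^*\ :=\ \sum_{i=0}^r\fe^{(i)}\,\frac{\partial Q}{\partial Y^{(i)}}\ \in\ K\{Y\}.$$
The chain rule gives $Q^*(\ell+\fe Y)=\partial G_{\times\fe}/\partial Y$. Applying $\partial/\partial Y$ to the identity (N1) for $G_{\times\fe}$ shows that $Q^*(\ell+\fe Y)$ is nonzero with Newton polynomial $(\partial A/\partial Y)(Y')^j$, of degree $d-1$. Hence $\ndeg_{\cB}Q^*\ge d-1\ge1$ by (N2). But $Q^*$ has lower complexity than $Q$: neither the order nor the degree in $Y^{(r)}$ has gone up, and the total degree has gone down. This contradicts the choice of $Q$.
\end{proof}

\section{DIVP}\label{divp}

\noindent
In this section $M$ is $\{0\}$ or $I$. We say that $P\in K\{Y\}$ {\bf has sign $s$ around $a$ modulo~$M$}, where $s\in\{-1,1\}$ and $a\in K$, if there is an $\fm\notin M$ such that
$$\sign P(a+h)\ =\ s\qquad\text{for all $h\in K\setminus M$ with $h\prec\fm$.}$$
By \eqref{M} this forces $P\neq 0$, there is at most one such $s$, and the condition is unchanged when $a$ is replaced by another element of $a+M$.

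\begin{lemma}\label{even}
Suppose $K$ is $\upo$-free and newtonian, $\fm\notin M$, and $P$ has a sign modulo $M$ around each point of $a+\fm\smallo$. Then $\nmul P(a+\fm Y)$ is even.
\end{lemma}
\begin{proof}
Call a ball $B=b+\fn\cO$ {\em odd\/} if $\fn\notin M$ and $\ndeg_BP$ is odd. By Lemma~\ref{diagram} and \eqref{M}, if $\fn\notin M$ and $\nmul P(b+\fn Y)$ is odd, then $b+\fn\smallo$ contains an odd ball. It follows that each odd ball $b+\fn\cO$ properly contains another one. Indeed, let $A(Y)(Y')^j$ be the Newton polynomial of $P(b+\fn Y)$. For $c\in C$ we have
\begin{equation}\label{mult}
\nmul P(b+\fn c+\fn Y)\ =\ j+\mul A(c+Y),
\end{equation}
and this is odd for some $c$. For odd $j$, take $c$ with $A(c)\ne0$. For even $j$ the degree of $A$ is odd, so $A$ has a zero $c$ of odd multiplicity in the real closed field $C$.

Suppose now that $\nmul P(a+\fm Y)$ is odd. Take a maximal nest $\cB$ of odd balls contained in $a+\fm\smallo$. By the above it has no smallest member, and Lemma~\ref{nest} gives $b\in\bigcap\cB$. Put $G:=P_{+b}$ and $d:=\ndeg_{\cB}P$, an odd number. For a small enough ball $b+\fn\cO\in\cB$ we have $\nmul G_{\times\fn}=d$.

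Let $\fm_0\notin M$ witness that $P$ has a sign around $b$, take $u\notin M$ with $u\prec\fm_0$ and $u\prec\fn$, and put $k:=\ndeg G_{\times u}$. Lemma~\ref{near} for $G_{\times u}$ gives $t$ with $1\prec t\prec\fm_0/u$ and $G(-ut)\sim(-1)^kG(ut)$. So $k$ is even, and thus $k\ne d$. Lemma~\ref{diagram} now gives $\fe$ with $u\prec\fe\prec\fn$ such that $\ndeg G_{\times\fe}=d$ and $b+\fe\cO$ is the smallest ball $B\ni b$ with $\ndeg_BP\ge d$. This ball is odd and is contained in every member of $\cB$. By maximality it is the smallest member of $\cB$, a contradiction.
\end{proof}

\begin{prop}\label{constant}
Suppose $K$ is $\upo$-free and newtonian, $f<g$, and $P$ has a sign $s(a)$ modulo $M$ around each $a\in[f,g]$. Then $s(f)=s(g)$.
\end{prop}
\begin{proof}
We prove this for $P\in K[Y,\dots,Y^{(r-1)}]$ by induction on $r\in\N$, for both values of $M$ at once. For $r=0$ we have $P\in K$, and there is nothing to do. Let $r\ge1$. By translation we arrange $f=0$, and we can assume $g\notin M$.

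Let $J$ be one of the intervals $(0,1)$, $(0,+\infty)$ of $K$, and let $u>0$, $u\notin M$ be such that $uc+u\smallo\subseteq[0,g]$ for all $c\in C\cap J$. Write $N_{P_{\times u}}=A(Y)(Y')^j$. By Lemma~\ref{even} and \eqref{mult}, $j+\mul A(c+Y)$ is even for all $c\in C\cap J$. Taking $c$ with $A(c)\ne0$ shows that $j$ is even. So all zeros of $A$ in $J$, which lie in $C$, have even multiplicity, and $A$ does not change sign on $J$. Hence Lemma~\ref{near} gives $\phi$ such that
\begin{equation}\label{same}
\text{$P(uy)$ has the same nonzero sign for all $y\in(C+T_\phi)\cap J$.}
\end{equation}
We use this twice. First, for $u=g$ and $J=(0,1)$ it gives $\phi$ and $\varepsilon\in\{-1,1\}$ with
$$\sign P(gt)\ =\ \varepsilon\ =\ \sign P(g-gt)\qquad\text{for all $t\in T_\phi$ with $0<t\prec1$.}$$
It is enough to show $s(0)=\varepsilon$, since the same argument for $P(g-Y)$ in place of $P$ then gives $s(g)=\varepsilon$.

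Next, let $U:=\{u>0:\ u\notin M,\ u\prec g\}$, so $v(U)$ is a nonempty convex subset of~$\Gamma$. For $\gamma=vu$ with $u\in U$, \eqref{same} with $J=(0,+\infty)$ gives $\eta(\gamma)\in\{-1,1\}$ such that
$$\sign P(y)\ =\ \eta(\gamma)\qquad\text{for all $y>0$ with $vy\ne\gamma$ close enough to $\gamma$.}$$
This defines a locally constant function $\eta$ on $v(U)$. It takes the value $s(0)$ at all large enough $\gamma\in v(U)$, and the value $\varepsilon$ at all $\gamma\in v(U)$ close enough to $vg$. So it remains to show that $\eta$ is constant.

By (N2) there are only finitely many values $vu$ for which $N_{P_{\times u}}$ is not homogeneous. As $\eta$ is locally constant and $\Gamma$ is densely ordered, it suffices to prove $\eta(vu_1)=\eta(vu_2)$ when $u_1\prec u_2$ in $U$ are such that $N_{P_{\times u}}$ is homogeneous for all $u$ with $u_1\preceq u\preceq u_2$. By Lemma~\ref{diagram} these $N_{P_{\times u}}$ all have the same degree $d$. For $n\ge1$, the quotient $y^{(n)}/y$ is a differential polynomial of order $n-1$ in $y^\dagger$. This gives the Riccati transform $R\in K[Y,\dots,Y^{(r-2)}]$ of $P_d$, with
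$$P_d(y)\ =\ y^dR(y^\dagger)\qquad(y\in K^\times).$$
Let $a\in[u_1^\dagger,u_2^\dagger]$. Then $a=u^\dagger$ with $u>0$, and $u_1\preceq u\preceq u_2$ by \eqref{H}. Lemma~\ref{near} for $P_{\times u}$ gives $\phi$ such that for all $t>0$ in $T_\phi$,
$$(ut)^dR(a+t^\dagger)\ =\ P_d(ut)\ \sim\ P(ut),\qquad \sign P(ut)\ =\ \eta(vu).$$
In view of \eqref{T}, $R$ has sign $\eta(vu)$ around $a$ modulo $I$. The inductive assumption for $R$ on $[u_1^\dagger,u_2^\dagger]$ now yields $\eta(vu_1)=\eta(vu_2)$.
\end{proof}

\begin{cor}\label{if}
If $K$ is $\upo$-free and newtonian, then $K$ has {\rm DIVP}.
\end{cor}
\begin{proof}
Suppose $P$ has no zero in $[f,g]$. By continuity, $P$ has the sign of $P(a)$ around each $a\in[f,g]$ modulo $\{0\}$. So $\sign P(f)=\sign P(g)$ by Proposition~\ref{constant}.
\end{proof}

\noindent
Of the lemmas above, the converse needs only Lemma~\ref{near}.

\begin{lemma}\label{onlyif}
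If $K$ has {\rm DIVP}, then $K$ is $\upo$-free and newtonian.
\end{lemma}
\begin{proof}
Assume $K$ has DIVP but is not $\upo$-free. Take $f\in K$ with $f-\omega(-u^\dagger)\prec u^2$ whenever $u=g^\dagger$, $g\succ1$. For $y>0$ put $F(y):=\omega(-y^\dagger)+y^2-f$, so that
$$y^2F(y)\ =\ 2yy''-3(y')^2+y^4-fy^2$$
is a differential polynomial in $y$. If $0<y\notin I$, then $y=g^\dagger$ with $g\succ1$, so $F(y)\sim y^2$. Let $0<y\in I$, and write $y=-h'$. Then $h\preceq1$, since otherwise $h^\dagger\notin I$ and $h^\dagger\prec y$, against \eqref{M}. Subtracting a constant from $h$ we arrange $h\prec1$. For $u:=(1/h)^\dagger$ we have $y=hu$ and $y^\dagger=u^\dagger-u$, hence $\omega(-y^\dagger)=\omega(-u^\dagger)-u^2$, and so
$$F(y)\ =\ \big(\omega(-u^\dagger)-f\big)-u^2+h^2u^2\ \sim\ -u^2.$$
Thus $y^2F(y)$ is negative for $0<y\in I$ and positive for $0<y\notin I$. It changes sign on $(0,+\infty)$ without vanishing there, contradicting DIVP. So $K$ is $\upo$-free.

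Now let $\ndeg P=1$. Up to a constant factor, $N_P$ is $Y-c$ with $c\in C$, or it is $Y'$, in which case we put $c:=0$. Lemma~\ref{near} gives $t\prec1$ with $P(c-t)\sim-P(c+t)$. By DIVP, applied to $P$ or $-P$, there is a zero of $P$ between $c-t$ and $c+t$, and this zero lies in $\cO$.
\end{proof}

\begin{theorem}\label{main}
A Liouville closed $H$-field has {\rm DIVP} if and only if it is $\upo$-free and newtonian.
\end{theorem}
\begin{proof}
Combine Corollary~\ref{if} and Lemma~\ref{onlyif}.
\end{proof}

\end{document}
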